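\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Impartial selection with prior information:\\
a short proof of a logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{impartial selection}, the members of a community vote for one
another, and a winner must be chosen so that nobody can influence whether
she herself wins. Caragiannis, Christodoulou, and Protopapas proved that, in
their \emph{a priori popularity} model, the winner under \emph{approval
voting with default} (AVD) is on average only $\bigO(\ln^2 n)$ votes behind
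the most approved member, where $n+1$ is the size of the community. We give
a one-page proof of this theorem whose only external ingredient is
Bernstein's inequality. The proof treats all popularities at once and yields
the stronger bound $40\ln n+10$, which matches the known $\Omega(\ln n)$
lower bound for AVD. With a suitable default, it also covers independent
votes with arbitrary probabilities.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Impartial selection} is the problem of electing one member of a group
when the candidates are also the voters. The votes form a directed graph,
and we would like the winner to have high in-degree. To remove any selfish
reason for lying, the outgoing edges of a node must have no effect on
whether that node wins. The price of this requirement is measured by the
\emph{additive approximation}, the amount by which the winner's in-degree
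falls short of the maximum.

Caragiannis, Christodoulou, and Protopapas~\cite{CCP21} showed that this
price can be small when the graph is drawn from a known distribution. In
their \emph{a priori popularity} model, all edges are independent and the
probability of an edge depends only on the node that receives it. Their
mechanism, \emph{approval voting with default} (AVD), elects a clear
front-runner if there is one and falls back on a fixed default node
otherwise. Their main theorem~\cite[Theorem~7]{CCP21} states that, with a
most popular node as the default, the expected additive approximation is
$\bigO(\ln^2 n)$. They also give a lower bound of $\Omega(\ln n)$ for AVD
when every edge has probability $1/2$~\cite[Theorem~13]{CCP21}.

\subsection{Contribution and techniques}

We give a simpler proof of their upper bound, and improve it to
$40\ln n+10$ for the same mechanism, default node, and class of inputs
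(Theorem~\ref{thm:main}). By the lower bound just quoted, the logarithmic
order is best possible for AVD.

The proof in~\cite{CCP21}, which is the only earlier one that we know of,
first sets aside very small and very large popularities. It then expands the
loss as a sum over the maximum in-degree, the in-degree of the default, and
a pair of nearly tied nodes. This sum is restricted to ``comfort zones'' of
typical in-degrees, the parameters of nodes with nearby zones are compared,
and the terms are bounded through a delicate estimate of the binomial hazard
function.

We use a single sum, over the identity of the node in the lead. Let $r_i$ be
the radius of the interval in which Bernstein's inequality confines the
in-degree of node $i$. Up to negligible errors, two things are true. First,
when $i$ leads, AVD loses nothing unless the lead is narrow, and it then
loses at most $2r_i$. Second, the lead is narrow on only an
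$\bigO(\ln n/r_i)$ fraction of the occasions on which $i$ leads; this
follows by computing one covariance. The radius cancels in the product, so
node $i$ contributes $\bigO(\ln n)$ times its probability of leading, and
these probabilities add up to one. Because the cancellation takes place node
by node, we never compare the variances of two nodes or distinguish ranges
of popularity. No binomial coefficient appears.

\subsection{Further related work}

The study of impartial selection goes back to Holzman and
Moulin~\cite{HM13} and Alon et al.~\cite{AFPT11}, and additive guarantees to
Caragiannis et al.~\cite{CCP19}. Cembrano et al.~\cite{CFHK22} showed that,
with unrestricted out-degrees, no deterministic impartial mechanism improves
on the trivial additive guarantee in the worst case. Cembrano, Fischer, and
Klimm~\cite{CFK25} consider side information in the form of predictions
instead of a prior.

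Our proof builds on several known ideas. The two facts about AVD behind
Lemma~\ref{lem:structure} are from~\cite{CCP21}, as is the plan of comparing
point probabilities with tail probabilities. Fixing all variables but one to
obtain a threshold is the device of the isolation lemma of Mulmuley,
Vazirani, and Vazirani~\cite{MVV87}. Bounding the probability of an interval
by the covariance with a ramp function, as in Lemma~\ref{lem:window}, is a
standard step in Stein's method; see Chen, Goldstein, and
Shao~\cite[Chapter~3]{CGS11}.

The closest arguments about near-ties come from online learning. Devroye,
Lugosi, and Neu~\cite[Lemma~2]{DLN13} bound the probability of a narrow lead
among shifted symmetric random walks in terms of their expected maximum.
Abernethy et al.~\cite[Lemma~9]{ALST14} obtain a Gaussian counterpart by
integrating by parts and summing over the identity of the leader. Our
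calculation is a Bernoulli analogue of the latter. In those two lemmas all
competitors have the same variance, whereas here the variances differ and
may vanish; weighting each node by its own radius takes care of this. We do
not use any of these results as a black box.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the model and recalls Bernstein's inequality.
Section~\ref{sec:apriori} contains the proof. Section~\ref{sec:independent}
records an extension to arbitrary independent edges, and
Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n+1\}$ with $n\geq 2$. A \emph{nomination profile} is a
directed graph on $N$ with no self-loops. We write $d_i\in\{0,\dots,n\}$ for
the in-degree of node $i$, and $\Delta=\max_i d_i$. A deterministic
\emph{selection mechanism} assigns a winner $w\in N$ to every profile. It is
\emph{impartial} if no node can change whether it wins by changing its
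outgoing edges. On a random profile, its \emph{expected additive
approximation} is $\E[\Delta-d_w]$.

An \emph{a priori popularity} instance is specified by numbers
$p_1,\dots,p_{n+1}\in[0,1]$. For $j\neq i$, the edge $(j,i)$ is present with
probability $p_i$, and all edges are independent. Thus the in-degrees are
independent, and $d_i$ is binomial with parameters $n$ and $p_i$.

\subsection{Tail inequalities}

We need one textbook bound; see, e.g., \cite[Chapter~2]{BLM13}.

\begin{lemma}[Bernstein]\label{lem:bernstein}
Let $X$ be a sum of $n$ independent Bernoulli random variables, with mean
$\mu$ and variance $\sigma^2$. For every $r>0$, both $\Pr[X>\mu+r]$ and
$\Pr[X<\mu-r]$ are at most
$\exp\bigl(-\frac{r^2}{2(\sigma^2+r/3)}\bigr)$.
\end{lemma}

Define the \emph{radius} of such a sum $X$ to be the positive solution $r$
of
\begin{equation}\label{eq:radius}
r^2=4(\sigma^2+r)\ln n .
\end{equation}
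Then $r\geq 4\ln n$, and Lemma~\ref{lem:bernstein} gives
\begin{equation}\label{eq:tails}
\Pr[X>\mu+r]\leq n^{-2}
\qquad\text{and}\qquad
\Pr[X<\mu-r]\leq n^{-2}.
\end{equation}
We denote the mean and the radius of $d_i$ by $\mu_i$ and $r_i$.

\section{A priori popularity and the AVD mechanism}\label{sec:apriori}

We recall the mechanism of~\cite{CCP21}. A default node $t$ is fixed before
the profile is drawn. For distinct nodes $i$ and $j$, one of which may be
$t$, node $i$ \emph{beats} $j$ if $i$ receives strictly more edges than $j$
from the nodes of $N\setminus\{i,j,t\}$. At most one node can beat all the
others. AVD selects that node if it exists, and selects $t$ otherwise. The
mechanism is impartial: the votes of $t$ are never counted, and whether any
other node wins is decided by comparisons that ignore its votes.

\begin{theorem}\label{thm:main}
On every a priori popularity instance, AVD with a default node of maximum
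expected in-degree satisfies $\E[\Delta-d_w]\leq 40\ln n+10$.
\end{theorem}

Call the lowest-numbered node of in-degree $\Delta$ the \emph{leader}. Node
$i$ is the leader if and only if $d_i\geq m_i$, where
\[
m_i=\max_{j\neq i}\,\bigl(d_j+\one\{j<i\}\bigr).
\]
Note that $m_i$ is independent of $d_i$. Let $T_i$ be the event
$m_i\leq d_i\leq m_i+2$, in which $i$ leads narrowly. The first lemma says
that only narrow leads cause a loss.

\begin{lemma}\label{lem:structure}
In every profile, $\Delta-d_w\leq\sum_{i\neq t}(d_i-d_t)\one\{T_i\}$.
\end{lemma}

\begin{proof}
Let $i$ be the leader, so that $T_j$ fails for all $j\neq i$. If $T_i$ fails
too, then $d_i\geq d_j+3$ for all $j\neq i$. Each comparison ignores at most
two edges into $i$, so $i$ beats every other node and both sides are zero.

If $T_i$ holds, the right-hand side equals $\Delta-d_t$ (also when $i=t$),
and we need $d_w\geq d_t$. This is trivial for $w=t$. Otherwise, $w$ beats
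$t$ in a comparison that ignores at most one edge into $t$, and hence
$d_w>d_t-1$.
\end{proof}

The second lemma bounds the probability of clearing a threshold narrowly in
terms of the probability of clearing it at all.

\begin{lemma}\label{lem:window}
Let $X$ be a sum of $n$ independent Bernoulli random variables, with radius
$r$. For every integer $m$,
\[
r\cdot\Pr[m\leq X\leq m+2]\leq 20\ln n\cdot\Pr[X\geq m]+\frac4n .
\]
\end{lemma}

\begin{proof}
Let $X=X_1+\dots+X_n$ have mean $\mu$ and variance $\sigma^2$, and put
$q_j=\E[X_j]$ and $P=\Pr[m\leq X\leq m+2]$. Consider the ramp
$g(x)=\min\{4,\max\{0,x-m+1\}\}$. For integers $x$, it satisfies
\[
0\leq g(x)\leq 4\cdot\one\{x\geq m\}
\qquad\text{and}\qquad
g(x+1)-g(x)=\one\{m-1\leq x\leq m+2\}.
\]
The variable $Y_j=X-X_j$ is independent of $X_j$, and it lies in
$[m-1,m+2]$ whenever $X$ lies in $[m,m+2]$. Averaging over the two values of
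$X_j$ therefore gives
\[
\E[(X_j-q_j)g(X)]
=q_j(1-q_j)\,\E[g(Y_j+1)-g(Y_j)]
\geq q_j(1-q_j)\,P .
\]
We sum over $j$, and then use $X-\mu\leq r+n\cdot\one\{X>\mu+r\}$
and~\eqref{eq:tails}, to get
\[
\sigma^2P\leq\E[(X-\mu)g(X)]\leq 4r\Pr[X\geq m]+\frac4n .
\]
Adding the trivial inequality $rP\leq r\Pr[X\geq m]$ yields
\[
(\sigma^2+r)P\leq 5r\Pr[X\geq m]+\frac4n .
\]
Finally, multiply by $(4\ln n)/r$, which is at most $1$.
By~\eqref{eq:radius}, the left-hand side becomes $rP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i\neq t$. Since $p_t\geq p_i$, the binomial variable $d_t$
stochastically dominates $d_i$. So the lower tail bound~\eqref{eq:tails} for
$d_i$ implies
\begin{equation}\label{eq:default}
\Pr[d_t<\mu_i-r_i]\leq n^{-2}.
\end{equation}
Together with $\Pr[d_i>\mu_i+r_i]\leq n^{-2}$, this shows that $d_i-d_t$
exceeds $2r_i$ with probability at most $2n^{-2}$. As it never exceeds $n$,
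\[
\E[(d_i-d_t)\one\{T_i\}]
\leq 2r_i\Pr[T_i]+\frac2n
\leq 40\ln n\cdot\Pr[d_i\geq m_i]+\frac{10}{n}.
\]
For the second inequality, we conditioned on $m_i$, which is independent of
$d_i$, and applied Lemma~\ref{lem:window} to $X=d_i$. The events
$d_i\geq m_i$ are disjoint, because there is only one leader. Summing over
the $n$ nodes $i\neq t$ and applying Lemma~\ref{lem:structure}, we obtain
$\E[\Delta-d_w]\leq 40\ln n+10$.
\end{proof}

\section{An extension to independent edges}\label{sec:independent}

Suppose now that the edges are still independent, but each has its own
probability. The same proof applies once the default is chosen by a
pessimistic estimate of its in-degree.

\begin{corollary}\label{cor:independent}
If the edges are independent and the default node $t$ maximizes
$\mu_t-r_t$, then AVD satisfies $\E[\Delta-d_w]\leq 40\ln n+10$.
\end{corollary}

\begin{proof}
The popularities and the choice of $t$ entered the proof of
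Theorem~\ref{thm:main} only through~\eqref{eq:default}. That inequality
still holds, since
$\Pr[d_t<\mu_i-r_i]\leq\Pr[d_t<\mu_t-r_t]\leq n^{-2}$.
\end{proof}

In this generality, maximizing the expected in-degree is not enough.

\begin{example}
Let $n\geq 4$ be even. Node $t$ receives each possible edge with probability
$1/2$. Two nodes $a$ and $b$ are approved with certainty by the same $n/2-1$
nodes outside $\{a,b,t\}$, and there are no other edges. Then $t$ has the
largest expected in-degree. If it is the default, it always wins: neither of
$a$ and $b$ beats the other, and the remaining non-default nodes beat
nobody. The expected loss is $\E[\max\{0,n/2-1-d_t\}]$, which is
$\Omega(\sqrt n)$ by the central limit theorem.
\end{example}

\section{Open problems}\label{sec:open}

In the \emph{opinion poll} model of~\cite{CCP21}, different voters are
independent but the votes of a single voter may be correlated. Exactly one
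step in the proof of Corollary~\ref{cor:independent} then fails: $m_i$ need
not be independent of $d_i$. This cannot be repaired for AVD, which can lose
$\Omega(\sqrt{n\ln n})$ on such instances~\cite[Section~6]{CCP21}. Our
argument leaves open the question, raised there, of whether another
deterministic impartial mechanism has a polylogarithmic guarantee in that
model. It would also be interesting to determine whether a different
mechanism can achieve $o(\ln n)$ on all a priori popularity instances.

\begin{thebibliography}{99}

\bibitem{ALST14}
Jacob Abernethy, Chansoo Lee, Abhinav Sinha, and Ambuj Tewari.
\newblock Online linear optimization via smoothing.
\newblock In \emph{Proceedings of the 27th Conference on Learning Theory
(COLT)}, 2014. arXiv:1405.6076.

\bibitem{AFPT11}
Noga Alon, Felix Fischer, Ariel Procaccia, and Moshe Tennenholtz.
\newblock Sum of us: Strategyproof selection from the selectors.
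\newblock In \emph{Proceedings of the 13th Conference on Theoretical Aspects
of Rationality and Knowledge (TARK)}, pages 101--110, 2011.

\bibitem{BLM13}
St\'ephane Boucheron, G\'abor Lugosi, and Pascal Massart.
\newblock \emph{Concentration Inequalities: A Nonasymptotic Theory of
Independence}.
\newblock Oxford University Press, 2013.

\bibitem{CCP19}
Ioannis Caragiannis, George Christodoulou, and Nicos Protopapas.
\newblock Impartial selection with additive approximation guarantees.
\newblock In \emph{Proceedings of the 12th International Symposium on
Algorithmic Game Theory (SAGT)}, pages 269--283, 2019.

\bibitem{CCP21}
Ioannis Caragiannis, George Christodoulou, and Nicos Protopapas.
\newblock Impartial selection with prior information.
\newblock arXiv:2102.09002, 2021.

\bibitem{CFHK22}
Javier Cembrano, Felix Fischer, David Hannon, and Max Klimm.
\newblock Impartial selection with additive guarantees via iterated
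deletion.
\newblock arXiv:2205.08979, 2022.

\bibitem{CFK25}
Javier Cembrano, Felix Fischer, and Max Klimm.
\newblock Impartial selection with predictions.
\newblock arXiv:2510.19002, 2025.

\bibitem{CGS11}
Louis H.~Y. Chen, Larry Goldstein, and Qi-Man Shao.
\newblock \emph{Normal Approximation by Stein's Method}.
\newblock Springer, 2011.

\bibitem{DLN13}
Luc Devroye, G\'abor Lugosi, and Gergely Neu.
\newblock Prediction by random-walk perturbation.
\newblock In \emph{Proceedings of the 26th Conference on Learning Theory
(COLT)}, 2013. arXiv:1302.5797.

\bibitem{HM13}
Ron Holzman and Herv\'e Moulin.
\newblock Impartial nominations for a prize.
\newblock \emph{Econometrica}, 81(1):173--196, 2013.

\bibitem{MVV87}
Ketan Mulmuley, Umesh~V. Vazirani, and Vijay~V. Vazirani.
\newblock Matching is as easy as matrix inversion.
\newblock \emph{Combinatorica}, 7(1):105--113, 1987.

\end{thebibliography}

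\end{document}
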